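# The Prékopa–Leindler inequality for nonlinear contractions, and its extremizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordero-Erausquin and Maurey proved an abstract Prékopa–Leindler inequality for linear contractions between $L^2$ spaces. We prove it for all nonlinear contractions that commute with translations, and for merely measurable functions, as they conjectured in the linear case. For finite families, these maps are exactly the continuous maps for which the heat flow preserves the hypothesis. We then determine the form of the extremizers for piecewise affine maps and for strictly contracting maps. This last result is new already for the linear forward–reverse Brascamp–Lieb inequality.

## 1. Background and results

### 1.1 Previous work

Cordero-Erausquin and Maurey [CM], using Borell's method [Bo], proved Theorem 1 below under four extra assumptions: $A$ is linear, $\Omega_1$ is Polish, the functions are bounded below, and each $g_t$ is lower semicontinuous. They conjectured that semicontinuity is unnecessary. The strongest later results known to me are the following.

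* **Linear maps, finite families.** Liu, Courtade, Cuff and Verdú [LCCV] and Courtade and Liu [CL] developed the forward–reverse Brascamp–Lieb inequality. Every datum with Gaussian extremizers is equivalent to a *geometric* one [CL]. Zhang [Zh] gave a heat-flow proof of the geometric case and studied which linear data are preserved by the flow.
* **Nonlinear maps.** The four functions theorem [AD, BB] and its extensions [RS, AK] treat coordinatewise order statistics. Madiman, Melbourne and Roberto [MMR] treat coordinatewise means of two vectors, such as power means.
* **Equality.** The extremizers are known for the Brascamp–Lieb inequality [Va], for Barthe's reverse inequality [BKX], and for their continuous versions [LH]. Aras, Courtade and Zhang [ACZ, §3] record the forward–reverse case as open, noting that log-concavity must enter. Chan and Pak [CP] settled equality in the discrete four functions theorem.

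Satomi [Sa] extends a special case of [CM] in the Borell–Brascamp–Lieb direction. His theorem and the power-mean inequalities of [MMR] are not contained in the results below.

### 1.2 The inequality

Let $(\Omega_1,\mu_1)$ and $(\Omega_2,\mu_2)$ be arbitrary finite measure spaces. Let $(P_s)_{s\in\Omega_1}$ and $(Q_t)_{t\in\Omega_2}$ be measurable families of orthogonal projections of a Euclidean space $W$, with ranges $E_s$ and $F_t$. Put
$$H_1=\{\alpha\in L^2(\mu_1;W):\alpha(s)\in E_s\},\qquad H_2=\{\beta\in L^2(\mu_2;W):\beta(t)\in F_t\}.$$
Write $Pw=(P_sw)_s$ and $Qw=(Q_tw)_t$. Call a map $A:H_1\to H_2$, not necessarily linear, **admissible** if
$$\|A\alpha-A\alpha'\|\le\|\alpha-\alpha'\|,\qquad A(\alpha+Pw)=A\alpha+Qw\quad(w\in W).$$
The main theorem of [CM] has $P_s=Q_t=\mathrm{Id}$. Their Setting 2 is also covered. Let $\gamma_{a,T}$ denote the Gaussian measure with mean $a$ and covariance $T\,\mathrm{Id}$ on the relevant space.

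**Theorem 1.** *Let $A$ be admissible. Let $f_s:E_s\to(-\infty,\infty]$ and $g_t:F_t\to(-\infty,\infty]$ be jointly measurable, and suppose that for some $\varepsilon_0>0$*
$$\int\log^-\Big(\int_{E_s}e^{-f_s^+(x)-\varepsilon_0|x|^2}dx\Big)\,d\mu_1(s)<\infty.\tag{1}$$
*Suppose that*
$$\int g_t\big((A\alpha)(t)\big)\,d\mu_2(t)\le\int f_s(\alpha(s))\,d\mu_1(s)\tag{2}$$
*for every $\alpha\in H_1$ for which both sides are defined in $[-\infty,\infty]$. Then, for all $a\in H_1$ and $T>0$,*
$$\int-\log\Big(\int e^{-g_t}d\gamma_{(Aa)(t),T}\Big)d\mu_2\le\int-\log\Big(\int e^{-f_s}d\gamma_{a(s),T}\Big)d\mu_1.\tag{3}$$
*If moreover $\int\dim E_s\,d\mu_1=\int\dim F_t\,d\mu_2$, then*
$$\int-\log\Big(\int_{F_t}e^{-g_t}\Big)d\mu_2\le\int-\log\Big(\int_{E_s}e^{-f_s}\Big)d\mu_1.\tag{4}$$
*Each inequality is asserted whenever its left side is defined. The right sides are always defined.*

For $f_s\ge0$, condition (1) is exactly the integrability condition of [CM]. It cannot be deleted: if $\Omega_1=(0,1)$ and $e^{-f_s}=\mathbf 1_{[1/s,\,1/s+1]}$, then (2) is vacuous.

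### 1.3 Finite families and the converse

Let $I$ (inputs) and $J$ (outputs) be disjoint finite sets. For $k\in I\cup J$, fix a Euclidean space $G_k$ and a weight $c_k>0$. Put $\sigma_k=c_k$ on $I$ and $\sigma_k=-c_k$ on $J$. We always assume the scaling condition
$$\sum_k\sigma_k\dim G_k=0.\tag{5}$$
On $G=\bigoplus_kG_k=G_I\oplus G_J$ define
$$q(z,z')=\sum_k\sigma_k\langle z_k,z'_k\rangle,\qquad q(z)=q(z,z)=\|z_I\|^2-\|z_J\|^2,$$
where the norms on $G_I$ and $G_J$ are weighted by the $c_k$. A map $A:G_I\to G_J$ with graph $\Gamma\subset G$ is 1-Lipschitz exactly when $q\ge0$ on $\Gamma-\Gamma$.

A **frame** is a linear map $S=(S_k):W\to G$, with $W$ Euclidean, such that $S_kS_k^*=\mathrm{Id}$ for every $k$. Adjoints and covariances always refer to the unweighted inner product. We call $A$ admissible if it is 1-Lipschitz and $\Gamma+SW=\Gamma$ for some frame $S$. Identifying $G_k$ with $S_k^*G_k$ recovers the earlier definition. Linear admissible maps are precisely the geometric data of [CL].

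For admissible $A$ and integrable Borel functions $h_k\ge0$, Theorem 1 says that
$$\prod_{i\in I}h_i(z_i)^{c_i}\le\prod_{j\in J}h_j(z_j)^{c_j}\quad\text{for all }z\in\Gamma\tag{6}$$
implies
$$\prod_{i\in I}\Big(\int h_i\Big)^{c_i}\le\prod_{j\in J}\Big(\int h_j\Big)^{c_j}.\tag{7}$$
By (3), condition (6) also passes from the $h_k$ to the functions $h_k^t=h_k*\gamma_{0,t}$. This property characterizes admissibility.

**Theorem 2.** *A continuous map $A:G_I\to G_J$ is admissible if and only if, whenever bounded Borel functions $h_k\ge0$ satisfy (6), so do the $h_k^t$ for every $t>0$.*

### 1.4 Extremizers

Let $A$ be admissible with frame $S$. The form $w\mapsto q(Sw)$ is nonnegative and has trace zero by (5), so it vanishes. We consider two classes of maps.

* $A$ is **piecewise affine** if it is affine on each of finitely many polyhedra covering $G_I$. This includes all linear maps.
* $A$ is **strictly contracting** if $q(y)\ge\kappa\operatorname{dist}(y,SW)^2$ on $\Gamma-\Gamma$, for some $\kappa>0$.

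For $z\in\Gamma$ let
$$\mathcal N_z=\{v\in G:\ q(v)=0,\ z+\varepsilon v\in\Gamma\text{ for all small }|\varepsilon|\}.$$
In both classes these sets are subspaces containing $SW$, and only finitely many occur (§4). For linear $A$ the only one is $\{(x,Ax):\|Ax\|=\|x\|\}$.

Each such subspace $\mathcal N$ has a canonical frame. Let $\mathcal C$ be the set of positive semidefinite operators on $G$ with range in $\mathcal N$ and all diagonal blocks equal to the identity. It is compact and convex, and it contains $SS^*$. By convexity there is a largest range $M$ among its elements. Let $\Sigma\in\mathcal C$ maximize $\det(\Sigma|_M)$. It is unique by strict concavity of $\log\det$. Set
$$R=\Sigma^{1/2}|_M:M\to G,\qquad\pi_k=R_k^*R_k.$$
Then $R$ is an injective frame with range $M$, and the $\pi_k$ are orthogonal projections of $M$. Write
$$M=M_0\oplus M_1\oplus\dots\oplus M_N,$$
where $M_1,\dots,M_N$ are the nonzero joint eigenspaces of the $\pi_k$, and $M_0$ is the orthogonal complement of their sum. Call $M_a$, $a\ge1$, **shared** if it lies in the range of $\pi_i$ for at least two inputs $i$.

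Suppose that (7) is an equality with positive integrals. Dividing each $h_k$ by its integral then preserves (6). So extremizers are, up to constants, the families of *probability densities* satisfying (6).

**Theorem 3.** *Let $A$ be admissible and either piecewise affine or strictly contracting. Let $(h_k)$ be probability densities satisfying (6). Then there are a subspace $\mathcal N=\mathcal N_z$, a point $\zeta\in\Gamma$ and a random vector $\xi=\xi_0+\dots+\xi_N$ in $M$, with independent components $\xi_a\in M_a$, such that:*

1. *$h_k$ is the density of $\zeta_k+R_k\xi$ for every $k$;*
2. *$\xi_0$ is Gaussian, and its covariance commutes with every $\pi_k$;*
3. *if $A$ is linear or strictly contracting, then $\xi_a$ is log-concave whenever $M_a$ is shared.*

No moment or regularity assumption is made on the densities. For linear maps this extends the structure theorems of [Va] and [BKX] to all geometric forward–reverse data. The theorem gives the necessary form of an extremizer. Which laws $\xi_a$ actually occur is decided by (6), and for general $A$ I do not claim a simpler test.

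## 2. Proof of Theorem 1

We use two standard facts due to Föllmer [Fö]; see also Lehec [Le]. Let $B$ be a standard Brownian motion for some filtration $(\mathcal F_r)$, and write $\operatorname{Ent}$ for relative entropy.

**(F1)** Let $h\ge0$ be bounded or integrable, and not a.e. zero. Put $\varphi^t=\log(h*\gamma_{0,t})$, and let $\nu$ be the probability measure proportional to $h\,\gamma_{a,T}$. The equation
$$X_r=a+B_r+\int_0^rU_\rho\,d\rho,\qquad U_r=\nabla\varphi^{T-r}(X_r),$$
has a unique solution on $[0,T)$. It converges to a limit $X_T$ with law $\nu$. Moreover
$$\mathbb E[X_T\mid\mathcal F_r]=X_r+(T-r)U_r,\qquad dU_r=\nabla^2\varphi^{T-r}(X_r)\,dB_r,$$
$$\tfrac12\,\mathbb E\int_0^T|U_r|^2dr=\operatorname{Ent}(\nu\,|\,\gamma_{a,T}).$$

No regularity of $h$ is needed here. The $h$-transform of Wiener measure is a weak solution. The drift is smooth for $r<T$, so the equation is solved path by path, as the limit of its Euler scheme. In particular the solution is adapted, and jointly measurable in any parameter on which the data depend measurably.

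**(F2)** If $V$ is progressively measurable, the law $\eta$ of $a+B_T+\int_0^TV_r\,dr$ satisfies $\operatorname{Ent}(\eta\,|\,\gamma_{a,T})\le\frac12\mathbb E\int_0^T|V_r|^2dr$.

**Reductions.** Denote the integrands in (3) by $\bar g(t)$ and $\bar f(s)$. For $0\le h\le1$ and $0<\theta<\min(1,\varepsilon_0T)$, Hölder's inequality gives
$$\int he^{-\varepsilon_0|x|^2}dx\le Ce^{\theta|b|^2/T}\Big(\int h\,d\gamma_{b,T}\Big)^\theta,$$
with $C$ independent of $h$ and $b$. Hence (1) implies that $-\log\int e^{-f_s^+}d\gamma_{a(s),T}$ is $\mu_1$-integrable. In particular $\bar f^+$ is integrable.

Replacing $f_s$ by $\max(f_s,-n)$ preserves (1) and (2). By monotone convergence, we may therefore assume that $f$ is bounded below. We may also assume that $\bar g^-$ is integrable, since otherwise the left side of (3) is $-\infty$.

**The coupling.** Let $B$ be a Brownian motion in $W$. For each $s$, apply (F1) to $e^{-f_s}$, the starting point $a(s)$ and the Brownian motion $P_sB$. This gives jointly measurable drifts $U_r(s)$ and endpoints $X(s)$ with
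$$\mathbb Ef_s(X(s))+\tfrac12\,\mathbb E\int_0^T|U_r(s)|^2dr=\bar f(s).\tag{8}$$
Both terms are bounded below, so both are $\mu_1$-integrable. Thus
$$x_r=a+\int_0^rU_\rho\,d\rho$$
is an adapted, absolutely continuous path in $H_1$, and $X=x_T+PB_T$.

The key point is to apply $A$ to this path rather than to the drift. Since $A$ is 1-Lipschitz, $r\mapsto Ax_r$ is absolutely continuous in the Hilbert space $H_2$. It is therefore the integral of its derivative $V_r$, and
$$\|V_r\|\le\|U_r\|\quad\text{for a.e. }r.\tag{9}$$
As a limit of backward difference quotients, $V$ is progressively measurable. It is square integrable, so it has a version $V_r(t)$ that is jointly measurable with $t$. By admissibility,
$$Y:=AX=Ax_T+QB_T=Aa+QB_T+\int_0^TV_r\,dr.$$
By (F2), for a.e. $t$ the law of $Y(t)$ has entropy at most $e(t):=\frac12\mathbb E\int_0^T|V_r(t)|^2dr$ relative to $\gamma_{(Aa)(t),T}$.

**Duality.** We use the Gibbs inequality $\int\psi\,d\eta\le\operatorname{Ent}(\eta|\gamma)+\log\int e^\psi d\gamma$. With $\psi=g_t^-$ it gives
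$$\mathbb Eg_t^-(Y(t))\le e(t)+\log\big(1+e^{-\bar g(t)}\big),$$
and the right side is $\mu_2$-integrable. So (2) applies to $\alpha=X$ almost surely, and Fubini's theorem is justified below. With $\psi=-g_t$ it gives $\bar g(t)\le\mathbb Eg_t(Y(t))+e(t)$. By (2), (9) and (8),
$$\int\bar g\,d\mu_2\le\mathbb E\int f_s(X(s))\,d\mu_1+\tfrac12\,\mathbb E\int_0^T\|U_r\|^2dr=\int\bar f\,d\mu_1.$$
This proves (3).

For (4), we may assume that the negative part of its left integrand is integrable. Apply (3) with $a=0$. The Gaussian normalizing constants cancel by the dimension hypothesis. Bounding the Gaussian factor on the left by $1$ gives
$$\int-\log\Big(\int e^{-g_t}\Big)d\mu_2\le\int-\log\Big(\int e^{-f_s(x)-|x|^2/2T}dx\Big)d\mu_1.$$
As $T\to\infty$ the right integrand decreases, and its positive part is integrable. Monotone convergence gives (4). ∎

## 3. Proof of Theorem 2

Call a set $C\subset G$ **null** if $q$ vanishes on $C-C$. We need two classical facts about contractions.

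**Lemma 4.** *Let $\Gamma$ be the graph of a 1-Lipschitz map $G_I\to G_J$.*

*(a) The closed convex hull of a null subset of $\Gamma$ is a null subset of $\Gamma$.*

*(b) If $z+\mathbb Rv\subset\Gamma$ and $q(v)=0$, then $q(z'-z,v)=0$ for all $z'\in\Gamma$, and $\Gamma+\mathbb Rv=\Gamma$.*

*Proof.* (a) By polarization, $q$ vanishes on the span of the differences of the set. Let $\bar z=\sum\lambda_mz^m$ be a convex combination of its points, and let $z'\in\Gamma$ satisfy $z'_I=\bar z_I$. Then
$$0\le\sum\lambda_mq(z'-z^m)=q(z'-\bar z)=-\|z'_J-\bar z_J\|^2,$$
so $\bar z\in\Gamma$. Finally, $\Gamma$ is closed.

(b) The function $\varepsilon\mapsto q(z'-z-\varepsilon v)$ is affine and nonnegative, so $q(z'-z,v)=0$. Now let $z'+(\varepsilon v_I,y)\in\Gamma$. The first assertion gives $\langle y,v_J\rangle=\varepsilon\|v_J\|^2$ in the weighted inner product. Since $\|y\|\le|\varepsilon|\,\|v_J\|$, we get $y=\varepsilon v_J$. ∎

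Admissible maps preserve (6) by (3). Conversely, suppose that $A$ is continuous and that (6) is preserved.

*The Lipschitz bound.* Fix $z,z'\in\Gamma$. By continuity there are arbitrarily small balls $O_k$ centred at $z'_k$ whose indicators satisfy (6). As $t\to0$,
$$-2t\log(\mathbf 1_{O_k}*\gamma_{0,t})(z_k)\to\operatorname{dist}(z_k,O_k)^2.$$
Hence $\sum\sigma_k\operatorname{dist}(z_k,O_k)^2\ge0$. Shrinking the balls gives $q(z-z')\ge0$.

*The frame.* Translate so that $0\in\Gamma$. Suppose that bounded continuous functions $\psi_k$ satisfy $\sum\psi_k(z_k)\le0$ on $\Gamma$. Then $h_k=e^{\varepsilon\psi_k/\sigma_k}$ satisfy (6). Evaluating (6) for $h_k^t$ at $0$ and letting $\varepsilon\downarrow0$ gives $\sum\int\psi_k\,d\gamma_{0,t}\le0$.

So $\sum\psi_k\mapsto\sum\int\psi_k\,d\gamma_{0,t}$ is a well-defined positive functional on a subspace of $C_b(\Gamma)$ containing the constants. As in Strassen's theorem, extend it positively by Hahn–Banach. The extension is tight because its marginals are tight and $\Gamma$ is closed. It is thus the law of a random vector $Z^t\in\Gamma$ with all marginals $\gamma_{0,t}$.

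For independent copies, (5) gives $\mathbb Eq(Z^t-\tilde Z^{t'})=0$. The integrand is nonnegative, so the union of the supports is null. By Lemma 4(a), its closed convex hull $C$ is a null subset of $\Gamma$. It contains the mean $0$.

Let $Z$ be a subsequential limit in law of $Z^t/\sqrt t$ as $t\to\infty$. Its marginals are standard Gaussian. Since $\lambda Z^t/\sqrt t\in C$ for $0<\lambda\le\sqrt t$, the convex cone generated by the support of $Z$ lies in $C$. Since $\mathbb EZ=0$, that cone is the range of $\operatorname{Cov}Z$. So $S=(\operatorname{Cov}Z)^{1/2}$ is a frame, and $\Gamma$ is invariant under its range by Lemma 4(b). ∎

## 4. Proof of Theorem 3, parts 1 and 2

Föllmer's process was used to study equality cases by Eldan and Mikulincer and in [ACZ]. The additional difficulty here is that the given frame $S$ need not be the one that describes the extremizers. Steps 3–5 identify the right frame.

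We use two local properties of $\Gamma$ at each of its points $z$.

**(R1)** Near $z$, $\Gamma$ coincides with the graph $\Gamma_z$ of a 1-Lipschitz map such that $\Gamma_z+\mathcal N_z=\Gamma_z$, and $q(z'-z,v)=0$ for $z'\in\Gamma_z$, $v\in\mathcal N_z$.

**(R2)** If $q(v)=0$ and $z+\varepsilon v+o(\varepsilon)\in\Gamma$ as $\varepsilon\to0$ from both sides, then $v\in\mathcal N_z$.

If $A$ is piecewise affine, then $\Gamma-z$ coincides near $0$ with one of finitely many cones. Take $\Gamma_z-z$ to be that cone. Then (R2) is clear, and Lemma 4(b) gives (R1) and shows that $\mathcal N_z$ is a subspace. If $A$ is strictly contracting, then $\mathcal N_z=SW$, and both properties hold with $\Gamma_z=\Gamma$.

Put $\varphi_k^t=\log h_k^t$, a real-analytic function on $G_k$. By (3),
$$\Phi_t(z):=\sum_k\sigma_k\varphi_k^t(z_k)\le0\qquad(z\in\Gamma,\ t>0).$$
Call $(z,t)$ a **contact point** if $z\in\Gamma$ and $\Phi_t(z)=0$. Define the following functions of $(z,t)$:
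$$u=(\nabla\varphi_k^t(z_k))_k,\qquad\Theta=\bigoplus_k\nabla^2\varphi_k^t(z_k),\qquad D=t\,\mathrm{Id}+t^2\Theta.$$
The probability measure $\nu_k\propto h_k\gamma_{z_k,t}$ has mean $z_k+tu_k$ and covariance $D_k>0$.

For block-diagonal $L=\bigoplus L_k$, put $\operatorname{tr}_qL=\sum\sigma_k\operatorname{tr}L_k$. For any frame $S'$,
$$\operatorname{tr}_qL=\sum_eq(S'e,LS'e),\tag{10}$$
where $e$ runs over an orthonormal basis.

### Step 1. Contact points exist

*There is $C_0$ such that, for every $T\ge1$, some contact point $(z,T)$ has $|z|<C_0\sqrt T$.*

Let $\chi=1$ on the closed ball of radius $\rho\sqrt T$, and $\chi=-\sum_Ic_i/\min_Ic_i$ outside it. By tightness, we can fix $\rho$ so that $\int\chi h_i^T>0$ for all $i\in I$ and $T\ge1$.

Suppose that $\Phi_T<0$ on the compact part of $\Gamma$ where all inputs lie in their balls. On the rest of $\Gamma$ we have $\sum_Ic_i\chi(z_i)\le0$. So for small $\varepsilon>0$, the inputs $e^{\varepsilon\chi}h_i^T$ and outputs $h_j^T$ satisfy (6). By Jensen's inequality each input has integral greater than $1$, contradicting (7). Thus that compact set contains a contact point. The bound on $|z|$ follows because $A$ is Lipschitz.

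### Step 2. Contact propagates

Let $(z,t)$ be a contact point, and let $S'$ be a frame with range in $\mathcal N_z$. For each input $i$, run the process (F1) for $h_i$, started at $z_i$, with horizon $t$ and noise $S_i'B$. Let $Z_r$ be the point of $\Gamma$ with these inputs.

By (R1), as long as $Z$ stays in a fixed neighbourhood of $z$, the argument for (9) gives
$$dZ=S'dB+b\,dr,\qquad b_I=u_I,\qquad q(b)\ge0,$$
where $u=u(Z_r,t-r)$. If $S'=S$, this holds for all $r<t$. Since $\partial_t\varphi_k=\frac12\Delta\varphi_k+\frac12|\nabla\varphi_k|^2$, Itô's formula gives
$$d\Phi_{t-r}(Z_r)=q(u,S'dB)+\tfrac12\big(q(b)+\|u_J-b_J\|^2\big)dr.$$
A nonpositive local submartingale started at $0$ vanishes identically. Therefore $(Z_r,t-r)$ remains a contact point, $b=u$, and $q(u)=0$.

Fix a small $w$. For small $\delta>0$, with positive probability $B$ stays within $\delta$ of the path $r\mapsto rw/\delta$ on $[0,\delta]$. On that event $Z_\delta=z+S'w+O(\delta)$. Letting $\delta\to0$ shows that
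$$(z+S'w,t)\text{ is a contact point for all small }w.\tag{11}$$
Taking the Laplacian in $w$ gives $\operatorname{tr}_q\Theta=0$. So at every contact point
$$q(u)=0,\qquad\operatorname{tr}_qD=0.\tag{12}$$

From now on $Z$ denotes the process with $S'=S$. Since $b=u$, *every* component $Z_k$, including the outputs, is the process (F1) for $h_k$. Hence $Z_t\in\Gamma$ has marginals $\nu_k$. Let $m=z+tu$ be its mean, $K$ its covariance, and $\mathcal L$ the range of $K$.

The martingale $m_r=\mathbb E[Z_t\mid\mathcal F_r]$ stays in $m+\mathcal L$, and $dm_r=(\mathrm{Id}+(t-r)\Theta)S\,dB$. Its quadratic variation near $r=0$ shows that
$$DSW\subset\mathcal L.\tag{13}$$

### Step 3. Choice of a contact point

Fix $T\ge1$. Among contact points with $|z|<C_0\sqrt T$ and $T/2<t<2T$, call one **maximal** if $\dim\mathcal N_z$ is as large as possible. At a maximal point, with $\mathcal N=\mathcal N_z$, we claim that
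$$Z_t\in z+\mathcal N\ \text{a.s.},\quad\text{and hence}\quad u\in\mathcal N,\quad\mathcal L\subset\mathcal N.\tag{14}$$

For an independent copy $\tilde Z_t$, (12) gives
$$\mathbb Eq(Z_t-\tilde Z_t)=2\operatorname{tr}_qD=0,\qquad\mathbb Eq(Z_t-z)=\operatorname{tr}_qD+t^2q(u)=0.$$
So $\{z\}\cup\operatorname{supp}Z_t$ is null. Let $C_1$ be the closed convex hull of $\operatorname{supp}Z_t$, and let $C_2$ be a small ball about $z$ in $z+\mathcal N$. By Lemma 4(a), segments from $z$ to $C_1$ lie in $\Gamma$. So (R1) shows that $C_1\cup C_2$ is null. Its convex hull $C$ is therefore a null subset of $\Gamma$.

Solving $dZ=S\,dB+(m_r-Z_r)\,dr/(t-r)$ modulo $SW$ gives
$$Z_r\equiv\Big(1-\frac rt\Big)z+\frac rt\,\bar m_r\pmod{SW},$$
where $\bar m_r$ is a weighted average of $(m_\rho)_{\rho\le r}$. The mean $m_0$ is in the relative interior of $C_1$, and so is $\bar m_r$ for small $r$. For small $r>0$, the right side above is then in the relative interior of $C$.

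Thus $\mathcal N_{Z_r}\supset\operatorname{span}(C-C)\supset\mathcal N$. Maximality forces equality, which proves (14).

### Step 4. Second-order conditions

*At a maximal point, let $v\in\mathcal N$. Then:*

*(a) $q(v,Dv)\le0$.*

*(b) If $q(v,Dv)=0$, then $q(Dv)\le0$. If also $q(Dv)=0$, then $Dv\in\mathcal N$.*

Since $q(v)=0$, it suffices to prove this with $\Theta$ in place of $D$. For small $y$ with $z+y\in\Gamma$, (14) and (R1) give $q(u,y)=0$. Expanding $\Phi_t(z+y)\le0$ yields
$$q(y,\Theta y)\le O(|y|^3).\tag{15}$$
Taking $y=\varepsilon v$ proves (a).

For (b), put $p=\Theta v$. Let $z+y^\varepsilon\in\Gamma$ have $y^\varepsilon_I=\varepsilon p_I$, so that $\|y^\varepsilon_J\|\le|\varepsilon|\,\|p_I\|$. By (R1), we may use $y=y^\varepsilon\pm|\varepsilon|^{2/3}v$ in (15). This gives $q(p,y^\varepsilon)=O(|\varepsilon|^{4/3})$, that is,
$$\langle p_J,y_J^\varepsilon\rangle=\varepsilon\|p_I\|^2+o(\varepsilon)$$
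in the weighted inner product. Cauchy–Schwarz gives $\|p_I\|\le\|p_J\|$, so $q(p)\le0$. If equality holds, expanding the square gives $\|y_J^\varepsilon-\varepsilon p_J\|^2=o(\varepsilon^2)$. Then $p\in\mathcal N$ by (R2).

### Step 5. The canonical frame appears

*At a maximal point, $D\Sigma=\Sigma D$ and $\mathcal L\subset M$.*

Put $q_n(v)=q(v,D^nv)$. The operator $D$ is self-adjoint for $q$. Applying Step 4 successively to $v,Dv,D^2v,\dots$ gives the following, for $v\in\mathcal N$:

$(*)$ If $q_0(v)=\dots=q_{n-1}(v)=0$, then $q_n(v)\le0$. If all $q_n(v)$ vanish, then $D^nv\in\mathcal N$ for all $n$.

We show by induction that every $q_n$ vanishes on $\mathcal L$. This is true for $q_0$ by (14). Suppose it holds up to $n-1$. Then $q_n\le0$ on $\mathcal L$. Computing one trace in two ways, using (10) and (13), gives
$$\mathbb Eq_n(Z_t-m)=\operatorname{tr}_qD^{n+1}=\sum_eq_{n-1}(DSe)=0.$$
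The support of $Z_t-m$ spans $\mathcal L$, so the semidefinite form $q_n$ vanishes on $\mathcal L$.

Together with (12), this also shows that $\operatorname{tr}_qD^n=0$ for all $n$. By (10), $\sum_eq_n(Re)=0$, so the same induction shows that every $q_n$ vanishes on $M$. By $(*)$,
$$\chi(D)M\subset\mathcal N\quad\text{and}\quad\chi(D)\mathcal L\subset\mathcal N$$
for every real function $\chi$ on the spectrum of $D$.

Let $\chi$ take the values $\pm1$. Then $\chi(D)$ is orthogonal and block diagonal, so $\chi(D)\Sigma\chi(D)\in\mathcal C$. By maximality of $M$, we have $\chi(D)M=M$. The determinant on $M$ is unchanged, so uniqueness gives $\chi(D)\Sigma\chi(D)=\Sigma$. Thus $\Sigma$ commutes with every spectral projection of $D$, and hence with $D$.

Finally, $D^{-1/2}KD^{-1/2}\in\mathcal C$. Hence $\mathcal L\subset D^{1/2}M=M$.

### Step 6. Structure of the measures $\nu_k$

Fix a maximal point $(z,t)$. By (11) and (R1), $(z+tRw,t)$ is also maximal for small $w\in M$, with the same subspace $\mathcal N$. So $D(z+tRw,t)$ commutes with $\Sigma$ for small $w$, and by analyticity for all $w\in M$.

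Let $H(w)$ be its restriction to $M$. This operator is symmetric, and
$$D(z+tRw,t)\,R=RH(w).$$
Consequently $\pi_kH(w)=R_k^*D_kR_k$ is symmetric, so $H(w)$ commutes with every $\pi_k$.

Let $\ell_k(\theta)=\log\int e^{\langle\theta,y-m_k\rangle}d\nu_k(y)$. Its Hessian is $D_k(z_k+t\theta,t)$. The field $w\mapsto(\nabla\ell_k(R_kw))_k$ vanishes at $0$ and has derivative $RH(w)$. It therefore equals $R\nabla\ell(w)$ for a function $\ell$ on $M$ with $\ell(0)=0$ and $\nabla^2\ell=H$. Comparing gradients gives
$$\ell_k(\theta)=\ell(R_k^*\theta).\tag{16}$$

Each $H(w)$ preserves every $M_a$, so $\ell(w)=\sum_a\ell(w_a)$, where $w_a$ is the component in $M_a$.

Next, $\ell$ is quadratic on $M_0$. This rigidity goes back to [Va], and the following argument also appears in [LH]. The symmetric tensor $\tau=\nabla^3\ell(w)$ satisfies $\tau(\pi_kx,y,\cdot)=\tau(x,\pi_ky,\cdot)$, so a projection can be moved between any two slots. Therefore
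$$\tau(\pi_k\pi_lx,y,y')=\tau(x,\pi_ky,\pi_ly')=\tau(\pi_l\pi_kx,y,y').$$
The kernel $\{x:\tau(x,\cdot,\cdot)=0\}$ is thus invariant under the $\pi_k$ and contains the ranges of their commutators. On its orthogonal complement the $\pi_k$ commute, so that complement is spanned by joint eigenvectors. Hence the kernel contains $M_0$, as required.

Since $R$ is injective, each $M_a$ with $a\ge1$ lies in the range of some $\pi_k$. By (16), $\ell|_{M_a}$ is then the logarithmic Laplace transform of a probability measure. So $\ell$ is that of a random vector $\xi$ with independent components and with property 2. By (16), $\nu_k$ is the law of $m_k+R_k\xi$.

Since $\mathcal L\subset M$, translating $\xi$ lets us replace $m$ by any point $\zeta\in\operatorname{supp}Z_t\subset\Gamma\cap(z+\mathcal N)$.

### Step 7. The limit $T\to\infty$

The density of $\nu_k$ is proportional to
$$h_k(y)\exp\big(\langle y,z_k\rangle/t-|y|^2/2t\big).$$
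The exponential factor is at most $e^{C_0^2}$ and tends to $1$ pointwise. So $\nu_k\to h_k\,dy$ in total variation.

The laws of $Z_t$ are therefore tight, and we can choose the points $\zeta$ bounded. Pass to a sequence $T\to\infty$ along which $\mathcal N$ is constant. The vectors $\xi$ are tight, because $R$ is injective. Along a subsequence, $\zeta$ converges and $\xi$ converges in law. Independence and property 2 pass to the limit. This proves parts 1 and 2. ∎

## 5. Proof of Theorem 3, part 3

Translate so that $\zeta=0$, and fix $t>0$. Let $\psi_b$ be the logarithm of the density on $M_b$ of $\operatorname{law}(\xi_b)*\gamma_{0,t}$. It suffices to prove that $\psi_a$ is concave when $M_a$ is shared, since we can then let $t\to0$.

By parts 1 and 2, $\varphi_k^t(R_kw)$ is the sum of the terms $\psi_b(w_b)$, over $b\ge1$ with $M_b\subset\operatorname{ran}\pi_k$, and of a Gaussian term
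$$-\tfrac12\langle\pi_kH_0^{-1}(w_0-\bar w_0),w_0-\bar w_0\rangle-\tfrac12\operatorname{tr}_{M_0}\big(\pi_k\log(2\pi H_0)\big).$$
Here $\bar w_0=\mathbb E\xi_0$ and $H_0=\operatorname{Cov}\xi_0+t\,\mathrm{Id}$. Since $q$ vanishes on $M$, we have $\sum\sigma_k\pi_k=0$. Hence $\Phi_t=0$ on $M$. Also $u(Rw,t)\in M$. In both cases under consideration, $\Gamma+M=\Gamma$ and $q(\Gamma,M)=0$.

Let $M_a$ be shared by inputs $i\ne i'$. For $v\in M_a$, let $\iota v\in G_I$ have $i$-th component $R_iv$ and all other components zero. Then
$$\text{for }v\ne0,\ \iota v\text{ is not the input part of any element of }M.\tag{17}$$
Indeed, such an element $Rw$ would satisfy $\pi_iw=v$ and $\pi_{i'}w=0$, although both vectors have $M_a$-component $w_a$.

Suppose that $\psi_a$ is not concave.

**Strictly contracting maps.** Choose $w_a$ where $\nabla^2\psi_a$ has largest eigenvalue $\lambda>0$, with eigenvector $v$. For $b\ne a$, let $w_b$ maximize $\psi_b$. At $z=Rw$ we then have $\Theta\le\lambda\,\mathrm{Id}$, and (15) holds because $\Phi_t(z)=0$ and $u\in M$. Take $z+y\in\Gamma$ with $y_I=\varepsilon\iota v$. By (17),
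$$q(y,\Theta y)\ge\lambda q(y)\ge\lambda\kappa\operatorname{dist}(y,M)^2\ge c\,\varepsilon^2$$
for some $c>0$. This contradicts (15).

**Linear maps.** For small $\varepsilon>0$, the function $\psi_a-\varepsilon|\cdot|^2$ is still not concave, and it tends to $-\infty$ superlinearly. Let $\theta\in M_a$ be a supergradient of its concave envelope at a point where the function and the envelope differ. Then the set $\mathcal K$ of maximizers of $\psi_a-\varepsilon|\cdot|^2-\langle\theta,\cdot\rangle$ is compact and has at least two points. By analyticity it contains no segment. Put $V=\operatorname{span}(\mathcal K-\mathcal K)\ne\{0\}$.

Let $\Psi_k(y)=\varphi_k^t(y)-\varepsilon|y|^2-\langle R_k\theta,y\rangle$. Then $\sum\sigma_k\Psi_k(z_k)\le0$ on $\Gamma$, with equality on $M$. By the decomposition above, any $x\in\mathcal K$ extends to a vector $w$ with $w_a=x$ such that every $\Psi_k$ is maximal at $R_kw$. It follows that if the inputs of a point of $\Gamma$ maximize their $\Psi_k$, then so do its outputs.

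Apply this after adding $\iota(x'-x)$ to the inputs of $Rw$, where $x'\in\mathcal K$. Let $\Lambda_jv$ be the $M_a$-component of $R_j^*(A\iota v)_j$; it is zero unless $M_a\subset\operatorname{ran}\pi_j$. We obtain
$$x+\Lambda_j(x'-x)\in\mathcal K\qquad(x,x'\in\mathcal K,\ j\in J).\tag{18}$$
In particular $\Lambda_jV\subset V$.

*Each $\Lambda=\Lambda_j|_V$ is a projection.* Translate so that $0\in\mathcal K$. Then (18) reads $\Lambda\mathcal K+(1-\Lambda)\mathcal K\subset\mathcal K$.

A complex left eigenvector with eigenvalue $\beta$ maps $\mathcal K$ to a compact set $\mathcal K'\subset\mathbb C$, not a point, with $\beta\mathcal K'+(1-\beta)\mathcal K'\subset\mathcal K'$. Comparing mean widths gives $|\beta|+|1-\beta|\le1$, so $\beta\in[0,1]$. The powers of $\Lambda$ and of $1-\Lambda$ map $\mathcal K$ into itself, so they are bounded. Hence the eigenvalues $0$ and $1$ are semisimple.

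Let $\Pi$ be the spectral projection for the eigenvalues in $(0,1)$. As $n\to\infty$,
$$\sum_{0<l<n}\|\Lambda^l(1-\Lambda)^{n-l}\|\to0,\qquad1-\Lambda^n-(1-\Lambda)^n\to\Pi.$$
Iterating the inclusion $n$ times shows that, for $x\in\mathcal K$ and $s\in[0,1]$,
$$\sum_{0<l<n}\Big\lfloor s\binom nl\Big\rfloor\Lambda^l(1-\Lambda)^{n-l}x\in\mathcal K.$$
In the limit, $s\Pi x\in\mathcal K$. Since $\mathcal K$ contains no segment, $\Pi=0$. So $\Lambda$ is a projection.

*The contradiction.* For $v\in V$, the identity $q(\Gamma,M)=0$ and contractivity give
$$\sum_jc_j\langle\Lambda_jv,v\rangle=c_i|v|^2\ge\|A\iota v\|^2\ge\sum_jc_j|\Lambda_jv|^2.$$
A projection satisfies $\operatorname{tr}\Lambda\le\|\Lambda\|_{HS}^2$, with equality only if it is orthogonal. Taking traces over $V$ shows that every $\Lambda_j|_V$ is an orthogonal projection and that equality holds throughout. Thus $(A\iota v)_j=R_j\Lambda_jv$ and $(\iota v,A\iota v)\in\mathcal N$.

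Put $\Lambda_i=\mathrm{Id}$, and $\Lambda_k=0$ for the other inputs. Let $\Pi_V$ be the orthogonal projection onto $V$, and set
$$R'_k=R_k(\mathrm{Id}-2\Lambda_k\Pi_V).$$
Each factor in parentheses is an orthogonal reflection, so $R'$ is a frame. Its range lies in $\mathcal N$. Hence $R'R'^*\in\mathcal C$, and the range of $R'$ lies in $M$. Therefore $(\iota v,A\iota v)=\frac12(R-R')v\in M$ for all $v\in V$, contradicting (17). ∎

## 6. Consequences

**Corollary 5.** *Let $\phi:\mathbb R^n\to\mathbb R^n$ be any 1-Lipschitz map. If integrable Borel functions $h_1,\dots,h_4\ge0$ satisfy*
$$h_1(x-y)\,h_2(x+y)\le h_3(x-\phi(y))\,h_4(x+\phi(y))\qquad(x,y\in\mathbb R^n),$$
*then $\int h_1\int h_2\le\int h_3\int h_4$. If $\operatorname{Lip}\phi<1$ and equality holds with positive integrals, then all four functions are a.e. multiples of translates of one log-concave density.*

*Proof.* The map $(x-y,x+y)\mapsto(x-\phi(y),x+\phi(y))$ is admissible by the parallelogram law, with $Sw=(w,w,w,w)$. If $\operatorname{Lip}\phi<1$, it is strictly contracting. Then $M$ is the diagonal and every $\pi_k$ is the identity. Apply Theorems 1 and 3. ∎

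Three choices of $\phi$ give known inequalities:

* $\phi=0$ gives the midpoint Prékopa–Leindler inequality.
* $\phi(y)=y/3$ gives Proposition 1.2 of [CM]. Here every log-concave density gives equality.
* The coordinatewise absolute value gives the continuous four functions theorem.

The map $\phi$ need not be linear or act coordinatewise. For example, $Y\mapsto|Y|=(Y^2)^{1/2}$ is 1-Lipschitz on symmetric matrices for the Hilbert–Schmidt norm. So the four functions theorem holds on symmetric matrices, with meet and join replaced by $\frac12(X+Y\mp|X-Y|)$.

Similarly, coordinatewise increasing rearrangement is admissible on $L^2((0,1);\mathbb R^n)$. Theorem 1 then gives a version of the inequalities of [RS, AK] with a continuum of functions.

Finally, we obtain a Euclidean counterpart of the theorem of Chan and Pak.

**Corollary 6.** *Let probability densities on $\mathbb R^n$ satisfy $h_1(x)h_2(y)\le h_3(x\wedge y)h_4(x\vee y)$ for all $x,y$. Then the coordinates can be split into two groups, possibly empty, so that a.e.*
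$$h_1=a\otimes b,\qquad h_2=c\otimes d,\qquad h_3=a\otimes d,\qquad h_4=c\otimes b$$
*for some probability densities $a,b,c,d$.*

*Proof.* The map is admissible and piecewise linear. At $z=(x,y,x\wedge y,x\vee y)$, the space $\mathcal N_z$ is a direct sum over the coordinates $l$. The summand is $\{(s,s',s,s')\}$, $\{(s,s',s',s)\}$ or $\{(s,s,s,s)\}$, according as $x_l<y_l$, $x_l>y_l$ or $x_l=y_l$.

By Hadamard's determinant inequality, $M=\mathcal N$ and $\Sigma$ makes the free parameters uncorrelated. So the $\pi_k$ are coordinate projections in these parameters. Since $z\in\mathcal N_z$, the point $\zeta$ from Steps 6–7 lies in $M$ and can be absorbed into $\xi$. Put the coordinates of the first and third kinds in one group and the rest in the other. Theorem 3 gives the factorization. ∎
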